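\documentclass[preprint]{revtex4}

\usepackage{amsfonts,amsmath}

\begin{document}

\title{Temporal contribution to gravitational tunneling without a Killing horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The WKB derivation of the Gibbons--Hawking temperature needs a temporal
contribution, an imaginary shift of time fixed by the surface gravity. On a
stationary horizon which is not a Killing horizon the surface gravity varies
from point to point, and the rule no longer fixes the shift. Here the shift is
derived from quantum field theory, with controlled errors, for de Sitter
space--time deformed by constant shear and vorticity. Without vorticity, and for
arbitrary positive expansion rates, the high energy response of a detector has
exactly the temperature of the largest surface gravity. Its prefactor is found
in closed form, and shows that the state is thermal only in the isotropic case.
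With vorticity, on an explicit open set of backgrounds, the inverse temperature
is the shortest imaginary time in which a light ray returns to the detector.
Generically this temperature is strictly higher than the local tunneling
temperature at every point of the horizon.
\end{abstract}

\maketitle

\section{Introduction}

A detector which is cut off from part of space--time by a horizon generally finds
quantum fields to be excited. The standard cases are black holes \cite{hawking},
uniform acceleration \cite{unruh} and de Sitter space--time \cite{gibbons}. All
three have a Killing horizon. Its surface gravity is a single number, and the
temperature is this number divided by $2\pi$ (we set $\hbar=k_B=1$).

The quickest route to this temperature is the tunneling method
\cite{srinivasan,parikh}. Akhmedova, Pilling, de Gill and Singleton \cite{apgs}
observed that in de Sitter space--time the spatial integral $\oint p_r\,dr$ gives
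only half of the Boltzmann exponent. They traced the other half to an imaginary
jump of the time coordinate at the horizon. The tunneling method has since been
carried over to Friedmann universes \cite{zhu} and to marginally trapped
surfaces \cite{senovilla}. Rigorous versions, in the form of scaling limits at
the horizon, exist for Killing horizons \cite{moretti} and for spherically
symmetric trapping horizons \cite{kurpicz}. Stationary horizons which are not
Killing horizons occur in modified gravity and in moving fluids
\cite{visser,cropp}. For these the tunneling method has been used to assign a
separate temperature to each point of the horizon \cite{li,delporro}, which Del
Porro and Mazza \cite{delporro} find to be set by the peeling surface gravity.

This leaves two difficulties. First, a detector has only one response, and a
list of local temperatures does not say what it is. For moving detectors in flat
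space--time the high energy response is known to be fixed by the nearest
singularity of the Wightman function in complex time; see \cite{biermann}, and
the recent ``tube-exit rule'' of Matsuda \cite{matsuda} for a chiral field. The
same idea is used below, but in the present case no closed form of the Wightman
function is available. Second, without spherical symmetry the WKB modes can have
complex turning points closer to the real axis than the expected shift. The
local calculation does not see these, and one has to decide whether they lead
to a larger amplitude.

In this paper both questions are studied for the stationary space--times
\begin{equation}
\label{metric}
ds^2=-dt^2+|d\vec r-A\vec r\,dt|^2 ,\qquad \vec r\in\mathbb R^d .
\end{equation}
Here $A$ is a constant real matrix whose symmetric part $\Sigma$ is positive
definite. Its antisymmetric part is the vorticity. De Sitter space--time is the
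case $A=H\cdot{\bf 1}$, and diagonal $A$ describes anisotropic inflation
\cite{barrow,ackerman}. The largest eigenvalue $\kappa$ of $\Sigma$ is the
largest peeling surface gravity on the horizon. There are two results:
(i) For every symmetric $A$ the high energy temperature is exactly
$\kappa/2\pi$, whether or not there are turning points. The tunneling rate is
obtained together with its prefactor in \eqref{main}. (ii) For general $A$
obeying the condition \eqref{noturn} the temperature is given exactly by
\eqref{vort}. It is strictly larger than $\kappa/2\pi$ unless the vorticity
preserves the subspace of fastest expansion.

\section{Hamilton-Jacobi Equations}

Consider a scalar field obeying $(\Box-M^2)\phi=0$ with $M^2>0$. The scalar
curvature of \eqref{metric} is constant, so $M^2$ includes any curvature
coupling. The derivations use units in which $\kappa=1$. The smallest eigenvalue
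of $\Sigma$ is called $\kappa_0$, and $\Theta={\rm tr}\,A$. The letters $c,C$
denote positive constants which may change from line to line.

In the coordinates $\vec r=e^{At}X$ the metric is $-dt^2+|e^{At}dX|^2$. At high
energy the mass drops out of the Hamilton--Jacobi equation, which is solved by
$k\cdot X+S_k$ with
\begin{equation}
\label{hj}
S_k(z)=-\int_0^z\omega_k\,dz',\qquad \omega_k^2=Q_k(z)=p(z)\cdot p(z),\qquad
p(z)=e^{-A^Tz}k .
\end{equation}
The momentum $k\neq0$ is real, $z=t-iy$ is complex time, and the dot product
involves no complex conjugation. The symbol $|p|$ always means the length of the
real vector $p(t)$, and $\hat p=p(t)/|p|$. For bounded $y$,
\begin{equation}
\label{rates}
-\frac{d}{dt}\log|p|=\hat p\cdot\Sigma\hat p\in[\kappa_0,1],\qquad
|\partial_z^jQ_k|\le C_j|p|^2 .
\end{equation}
The exact modes are $e^{ik\cdot X}u_k$, where $u_k=e^{-\Theta z/2}\psi_k$ and
\begin{equation}
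\label{mode}
\partial_z^2\psi_k+(Q_k+\mu)\psi_k=0,\qquad \mu=M^2-\Theta^2/4 .
\end{equation}
They are entire in $z$. It is convenient to put $x=e^{-z}$, so that $\arg x=y$.
With $\chi=x^{1/2}\psi_k$ and $q=Q_k/x^2$ one has
\begin{equation}
\label{chi}
\chi''+\left(q+\frac{\mu+1/4}{x^2}\right)\chi=0,\qquad S_k=\int_1^x\sqrt q\,dx' .
\end{equation}

The error of the WKB approximation is controlled by the method of Olver
\cite{olver}. Let $D$ be either a sector $0\le\arg x\le Y$ with
$\pi/2\le Y<3\pi/2$, or the region $0\le\arg x\le\pi$, $|x|\ge1/3$. Suppose that
for some set of momenta
\begin{equation}
\label{hyp}
q\notin(-\infty,0]\quad\mbox{and}\quad|Q_k|\ge c|p|^2\qquad\mbox{on }D .
\end{equation}
Then \eqref{chi} has a solution which obeys, uniformly in these momenta and in
the part of $D$ where $|p|\ge1$,
\begin{equation}
\label{wkb}
\chi=(4q)^{-1/4}e^{iS_k}\left[1+O(|p|^{-1})\right],\qquad
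\chi'=i\sqrt q\,(4q)^{-1/4}e^{iS_k}\left[1+O(|p|^{-1})\right].
\end{equation}
Indeed, $\chi=(4q)^{-1/4}e^{iS_k}g$ solves \eqref{chi} if
\[
g(x)=1+\frac1{2i}\int_x^{x+i\infty}\left(1-e^{2i[S_k(x')-S_k(x)]}\right)f\,g\,dx',
\qquad f=q^{-1/4}(q^{-1/4})''+\frac{\mu+1/4}{x^2\sqrt q}.
\]
The ray $x'=x+is$ stays in $D$. On it ${\rm Re}\sqrt q>0$, so the exponential
has modulus at most one, and $|x'|\ge c(|x|+s)$. From \eqref{rates} and
\eqref{hyp}, $|f(x')|\le C|p|^{-1}|x|^{\kappa_0}|x'|^{-1-\kappa_0}$, where $|p|$
is taken at $x$. Thus $\int|f|\,ds\le C/|p|$. The Volterra iteration therefore
converges to a holomorphic $g$, with $g-1$ and $dg/dS_k$ of order $1/|p|$. This
proves \eqref{wkb}.

In both cases treated below, \eqref{hyp} holds for all $k$ in the quadrant
$0\le\arg x\le\pi/2$. The state is the vacuum of the modes with
$\sqrt{2\omega_k}\,e^{-iS_k}\psi_k\to1$ as $t\to-\infty$, which for de Sitter
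space--time is the Bunch--Davies vacuum. This condition fixes $\psi_k$ uniquely,
so \eqref{wkb} describes the same solution for every $D$. Uniqueness also gives,
for real $\tau$,
\begin{equation}
\label{shift}
\psi_k(z+\tau)=e^{iS_k(\tau)}\psi_{p(\tau)}(z),\qquad
S_k(z+\tau)=S_k(\tau)+S_{p(\tau)}(z).
\end{equation}
After the time $t_1$ at which $|p|=1$, the function $Q_k$ decays exponentially.
Gronwall's inequality applied to \eqref{mode} then gives
\begin{equation}
\label{late}
|\psi_k(t-iy)|\le Ce^{\nu(t-t_1)}\qquad(t\ge t_1,\ 0\le y\le2\pi),
\end{equation}
where $\nu$ is a fixed number with ${\rm Re}\sqrt{-\mu}<\nu<\Theta/2$.

A detector with gap $E$ at $\vec r=0$ has proper time $t$. Its first order
transition rate is proportional to $F(E)=\int e^{-iEs}W(s)\,ds$, where the
Wightman function $W$ is the limit $y\to0^+$ of
\[
W(t-t'-2iy)=\int\frac{d^dk}{(2\pi)^d}\,u_k(t-iy)\,\overline{u_k(t'-iy)} .
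\]
For small $y>0$ one has ${\rm Im}\,S_k(t-iy)=|p|\,[y+O(y^2)]$, so these integrals
converge by \eqref{wkb} and \eqref{late}. Fix any $\lambda>0$ and write
$k=\lambda e^{A^T\tau}n$ with $|n|=1$. Then
$d^dk=\lambda^de^{\Theta\tau}(n\cdot An)\,d\tau\,dn$. By \eqref{shift} the $\tau$
integral is a convolution, and therefore
\begin{equation}
\label{response}
F(E)=\left(\frac{\lambda}{2\pi}\right)^d\int_{|n|=1}dn\,(n\cdot An)\,
|{\cal A}_{\lambda n}(E)|^2,\qquad
{\cal A}_k(E)=\int_{{\rm Im}\,z=-y}e^{-iEz}u_k(z)\,dz .
\end{equation}
The tunneling rate and the high energy temperature are defined by
\begin{equation}
\label{defT}
\Gamma(E)=\frac{F(E)}{F(-E)},\qquad
\frac1T=-\limsup_{E\to+\infty}\frac{\log F(E)}{E}.
\end{equation}

\section{Spatial Contribution}

It is useful to see first what the usual prescription gives. Signals obey
$d\vec r/dt=A\vec r+\vec w$ with $|\vec w|\le1$. The points from which they can
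reach the detector form a bounded convex set, with support function
$\int_0^\infty|e^{-A^Tt}n|\,dt$. Its boundary is the event horizon. The peeling
surface gravity is the normal derivative of the normal flow velocity
\cite{cropp}. At the point of the horizon with unit normal $n$ it equals
\begin{equation}
\label{peel}
\kappa(n)=n\cdot An ,
\end{equation}
which ranges from $\kappa_0$ to $\kappa$. The generators of the horizon are the
curves $\vec r(t)=-\int_t^\infty e^{A(t-t')}\hat p(t')\,dt'$. For
$A={\rm diag}(H_1,\dots,H_d)$, with $H_d$ the smallest entry, those near the
$d$-th axis approach it at the rates $H_j-H_d$. The horizon then has nonzero
expansion, and is not a Killing horizon, unless all $H_j$ are equal.

In the coordinates \eqref{metric} the action $-Et+S_0(\vec r)$ obeys
$(E-A\vec r\cdot\nabla S_0)^2=|\nabla S_0|^2$. Each real unit eigenvector,
$A^Tn=Hn$, gives the exact solution
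\[
S_0=\frac EH\log(1+Hn\cdot\vec r).
\]
Going around the pole of the momentum yields a spatial contribution $\pi E/H$ to
the exponent. The rule of \cite{apgs} adds an equal temporal contribution and
gives the temperature $H/2\pi$. Thus different eigenvectors give different
temperatures, while the local rule gives the whole interval of values
$\kappa(n)/2\pi$.

In the coordinates $X$ the momentum $k$ is conserved, and $\oint k\cdot dX=0$ for
any path which returns to the detector. In these coordinates the suppression has
to come from imaginary time. It will now be calculated from \eqref{response},
without any use of the pole prescription.

\section{Temporal Contribution}

Let $A$ be symmetric. After a rotation it is diagonal, with
$1=H_1=\dots=H_\ell>H_{\ell+1}\ge\dots\ge H_d>0$. Write $k=(k_\parallel,k_\perp)$,
where $k_\parallel$ contains the first $\ell$ components. Then
\begin{equation}
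\label{q}
q=|k_\parallel|^2+V(x),\qquad V(x)=\sum_{j>\ell}k_j^2\,x^{-\gamma_j},\qquad
\gamma_j=2-2H_j\in(0,2).
\end{equation}
In the quadrant $0\le\arg x\le\pi/2$ the terms of $q$ have arguments in
$[-\gamma_d\pi/2,0]$. This interval is shorter than $\pi$, so \eqref{hyp} holds
there for all $k$. The following positive numbers will appear repeatedly:
\begin{equation}
\label{sigma}
\sigma_j={\rm Im}\int_1^{e^{i\pi}}x^{-\gamma_j}dx
=\frac{\sin\pi(1-\gamma_j)}{1-\gamma_j},
\end{equation}
with $\sigma_j=\pi$ when $\gamma_j=1$.

The aim is to move the contour in \eqref{response} to $y=\pi$, which is the
negative $x$ axis. If some $H_j<1/2$, then $q$ can vanish in the second quadrant
and \eqref{wkb} cannot simply be continued. The main step is the inequality
\begin{equation}
\label{J}
J\equiv\int_0^\infty{\rm Re}\left[\sqrt{q(1+is)}-\sqrt{q(-1+is)}\right]ds>0
\qquad(k_\perp\ne0),
\end{equation}
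where both roots have non-negative real part. It says that a mode decays more on
the way up from $x=1$ than any solution can grow on the way down to $x=-1$. It
is proved first in a logarithmic form for rational functions.

\subsection{An inequality for rational functions}

Let $K>0$, let $a_1<\dots<a_N$ be real, let $m_l>0$, and put
$R(x)=K+\sum_lm_l^2/(x-a_l)^2$. We claim that for every real $b$
\begin{equation}
\label{rational}
\int_0^\infty\log\left|\frac{R(b+is)}{K}\right|ds\le0,\qquad
\mbox{with equality if }b>a_N .
\end{equation}
Since $R$ has no real zeros, it has $N$ zeros $x_i$ in the upper half plane, and
$R/K=\prod_i(x-x_i)(x-\bar x_i)/(x-a_i)^2$. Using
$\int_0^\infty\log(1+h^2/s^2)\,ds=\pi|h|$, the integral in \eqref{rational} is
\begin{equation}
\label{sum}
\pi\sum_i\left(|{\rm Re}\,x_i-b|-|a_i-b|\right).
\end{equation}
Multiple zeros occur for only finitely many $K$, so by continuity the $x_i$ may
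be assumed distinct. Let $a={\rm diag}(a_l)$, let $m$ be the column vector
$(m_l)$, and define
\[
P(x)=(x-a)^2+K^{-1}mm^T,\qquad w_i=(x_i-a)^{-2}m .
\]
Then $P(x_i)w_i=mR(x_i)/K=0$.

The vectors $w_i$ form a basis. To see this suppose that $\sum c_iw_i=0$. The
function $h(\tau)=\sum c_ie^{ix_i\tau}w_i$ vanishes at $\tau=0$, decays as
$\tau\to\infty$, and obeys $P(-i\partial_\tau)h=0$. Multiplying by $h^\dagger$ and
integrating by parts gives
\[
\int_0^\infty\left(|(-i\partial_\tau-a)h|^2+K^{-1}|m^Th|^2\right)d\tau=0 .
\]
Hence $h'=iah$, so $h\equiv0$ and all $c_i$ vanish.

Define the matrix $Z$ by $Zw_i=x_iw_i$. Since $P(\bar x)=P(x)^\dagger$,
\[
0=w_j^\dagger\left[P(x_i)-P(\bar x_j)\right]w_i
=(x_i-\bar x_j)\,w_j^\dagger(Z+Z^\dagger-2a)w_i .
\]
Therefore $Z+Z^\dagger=2a$. In an orthonormal basis $e_i$ which makes $Z$
triangular, ${\rm Re}\,x_i=e_i^\dagger ae_i$. It follows that
\[
\sum_i|{\rm Re}\,x_i-b|=\sum_i|e_i^\dagger(a-b)e_i|\le{\rm tr}\,|a-b| ,
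\]
with equality when $a-b$ is definite. By \eqref{sum} this proves
\eqref{rational}. The argument combines two classical ideas, the factorization
of non-negative matrix polynomials \cite{glr} and Fan's majorization of the real
parts of eigenvalues \cite{fan}.

\subsection{Positivity of the imaginary action}

Fix $k$ with $k_\perp\neq0$. Let $V_\pm=V(\pm1+is)$, and let $\gamma$ be the
smallest exponent which actually occurs in $V$. For $K>0$ define
\[
L(K)=\int_0^\infty\log\left|\frac{K+V_+}{K+V_-}\right|ds .
\]
For large $s$ and $|b|\le1$, the number $K$ and the terms of $V(b+is)$ lie in a
fixed sector of opening less than $\pi$. Thus $|K+V|\ge c(K+s^{-\gamma})$, while
$|V'|\le Cs^{-1-\gamma}$. The integrand is then bounded by
$Cs^{-1-\gamma}/(K+s^{-\gamma})$. Now use
$\int_0^\infty\log|1+\zeta/\xi^2|\,d\xi=\pi\,{\rm Re}\sqrt\zeta$. This gives
\begin{equation}
\label{JL}
J=\frac1\pi\int_0^\infty L\left(|k_\parallel|^2+\xi^2\right)d\xi .
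\end{equation}
The order of integration may be exchanged, because the $\xi$ integral of the
absolute value is bounded for bounded $s$ and is $O(s^{-1-\gamma/2})$ for large
$s$.

Euler's beta integral gives
\[
V(x)=\int_0^\infty\frac{\rho(a)\,da}{(x+a)^2},\qquad
\rho(a)=\frac1\pi\sum_{j>\ell}k_j^2\,\sigma_j\,a^{1-\gamma_j}>0 .
\]
Define $V_N$ by restricting the integral to $a<N$ and replacing $a$ in the
denominator by $\lfloor Na\rfloor/N$. Then $V_N\to V$ in the upper half plane.
Also $K+V_N$ has the form of $R$, with no poles on the positive axis. Applying
\eqref{rational} at $b=1$ and at $b=-1$ shows that the corresponding integral
$L_N(K)$ is non-negative.

To pass to the limit, note that at $x=b+is$ with $|b|\le1$ the modified
$|x+a|$ is at least $cs(1+a)$ for $s\le1$, and at least $c(s+a)$ for $s\ge1$.
Hence, uniformly in $N$,
\[
|V_N|\le Cs^{-2}\quad(s\le1),\qquad
|V_N|+s|V_N'|\le Cs^{-\gamma}\quad(s\ge1).
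\]
For $0<K_1<K_2$ the function $\Phi(\zeta)=\int_{K_1}^{K_2}\log|K+\zeta|\,dK$ is
continuous on $\mathbb C$, smooth near zero, and bounded by $C\log(2+|\zeta|)$.
Dominated convergence therefore gives
\[
\int_{K_1}^{K_2}L\,dK=\lim_{N\to\infty}\int_0^\infty
\left[\Phi(V_N(1+is))-\Phi(V_N(-1+is))\right]ds\ge0 .
\]
So $L\ge0$ almost everywhere. Finally, $V_\pm$ are bounded and $V_+-V_-$ is
integrable, so that
\[
\lim_{K\to\infty}KL(K)=\int_0^\infty{\rm Re}\,(V_+-V_-)\,ds
={\rm Im}\int_1^{e^{i\pi}}V\,dx=\sum_{j>\ell}\sigma_jk_j^2>0 .
\]
Together with \eqref{JL} this proves \eqref{J}.

\subsection{The modes after the imaginary shift}

The next step is to show that the exact modes obey
\begin{equation}
\label{beam}
|\psi_k(t-i\pi)|\le C\exp\left(-c\,|p_\perp|^2/|p|\right)\qquad\mbox{for }|p|\ge1 .
\end{equation}
By \eqref{shift} it is enough to take $t=0$ and $k=\lambda n$, with $|n|=1$ and
$\lambda\ge1$. Write $q=\lambda^2q_n$.

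Suppose first that $|n_\perp|\le\delta$, with $\delta$ small. Then
$q_n=1+\sum_{j>\ell}n_j^2(x^{-\gamma_j}-1)$ is close to one for $|x|\ge1/3$,
$0\le\arg x\le\pi$. Thus \eqref{wkb} holds in this region. For $1/3\le|x|\le3$,
\begin{equation}
\label{expand}
S_n=x-1+\frac12\sum_{j>\ell}n_j^2f_j(x)+O(|n_\perp|^4|x-1|),\qquad
f_j(x)=\int_1^x(x'^{\,-\gamma_j}-1)\,dx' .
\end{equation}
At $x=e^{iy}$ with $0\le y\le\pi$ this gives
\begin{equation}
\label{arc}
{\rm Im}\,S_n=\left(1-\tfrac12|n_\perp|^2\right)\sin y
+\sum_{j>\ell}n_j^2\,\frac{\sin(1-\gamma_j)y}{2(1-\gamma_j)}+O(|n_\perp|^4y)
\ge c|n_\perp|^2y .
\end{equation}
Setting $y=\pi$ proves \eqref{beam} for these directions.

Now fix a direction $n_0$ with $|n_{0\perp}|\ge\delta$, and let $J$ be the
integral \eqref{J} for $k=n_0$. The point $1+is_0$ lies in the first quadrant, so
by \eqref{wkb} the vector $U=(\chi,\chi'/\lambda)$ obeys
\[
|U(1+is_0)|\le C\exp\left(-\lambda\int_0^{s_0}{\rm Re}\sqrt{q_n(1+is)}\,ds\right).
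\]
Continue along the path ${\cal C}$ which runs straight to $-1+is_0$ and then down
to $-1$. On the horizontal part ${\rm Im}\sqrt{q_{n_0}}\to0$ as $s_0\to\infty$.
By \eqref{J} one can therefore fix $s_0$ so that
\begin{equation}
\label{budget}
\int_{\cal C}\left|{\rm Im}\left(\sqrt{q_{n_0}}\,dx\right)\right|
-\int_0^{s_0}{\rm Re}\sqrt{q_{n_0}(1+is)}\,ds\le-\frac J2 .
\end{equation}
With a dot denoting the derivative with respect to arc length on ${\cal C}$,
\[
\dot U=\left[\lambda B+O(\lambda^{-1})\right]U,\qquad
B=\dot x\begin{pmatrix}0&1\\-q_n&0\end{pmatrix}.
\]
Put $\beta=|{\rm Im}(\dot x\sqrt{q_n})|$. Since $B^2=-\dot x^2q_n$, for any
$\epsilon>0$ and all $\tau\ge0$ one has
\[
\|e^{\tau B}\|\le(1+\tau\|B\|)e^{\tau\beta}\le C_\epsilon e^{\tau(\beta+\epsilon)} .
\]
This bound remains valid at turning points. Divide ${\cal C}$ into finitely many
straight pieces, and restrict $n$ to a neighborhood of $n_0$, so that on each
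piece $B$ stays within $\epsilon/C_\epsilon$ of its initial value for $n_0$. By
Gronwall's inequality, $|U|$ grows on a piece of length $\Delta$ by at most a
constant times $e^{\lambda(\beta+2\epsilon)\Delta}$, with $\beta$ taken at that
initial value. For a fine enough division $\sum\beta\Delta$ is within $\epsilon$
of the first integral in \eqref{budget}. Taking $\epsilon$ and the neighborhood
small gives $|\chi(-1)|\le Ce^{-\lambda J/4}$ throughout the neighborhood. The
set $|n_\perp|\ge\delta$ is compact, and so \eqref{beam} is proved.

\subsection{The tunneling rate}

Choose $\lambda=E\gg1$ in \eqref{response}, so that $k=En$ and $|p|=E$ at $t=0$.
The directions with $n_\parallel=0$ have measure zero and can be omitted. For
the others $\hat p_\perp\to0$ as $t\to-\infty$. By \eqref{shift}, \eqref{arc} and
\eqref{late}, $u_k$ then grows at most exponentially in the strip $0\le y\le\pi$.
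One can therefore insert a factor $e^{-\epsilon z^2}$ in ${\cal A}_k$ and move
the contour:
\begin{equation}
\label{moved}
{\cal A}_{En}(E)=e^{-\pi E}\lim_{\epsilon\to0^+}\int_{-\infty}^{\infty}
e^{-iEt}\,e^{-\epsilon z^2-\Theta z/2}\,\psi_{En}(z)\,dt,\qquad z=t-i\pi .
\end{equation}
The factor $e^{-\pi E}$ is the temporal contribution to the amplitude. It remains
to evaluate the integral.

Fix a small $\eta>0$. Let $\theta(t)$ be a smooth function of the ratio
$|Q_k-E^2|^2/(E^2+|p|^2)^2$, equal to one where the ratio is below $\eta^2$ and
to zero where it is above $4\eta^2$. By \eqref{rates} its derivatives are bounded
uniformly in $n$ and $E$. For an amplitude $\alpha(t)$ which contains the factor
$1-\theta$, equation \eqref{mode} and integration by parts give
\[
\int e^{-iEt}\alpha\,\psi_k\,dt=\int e^{-iEt}\,\psi_k\,
(2iE\partial_t-\partial_t^2-\mu)\frac{\alpha}{Q_k-E^2}\,dt .
\]
The Gaussian removes the boundary terms. Each use of this identity gains a
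factor $C/(E+|p|)$, uniformly in $\epsilon\le1$. For $t\le0$ one has
$|p|\ge Ee^{\kappa_0|t|}$, and $|\psi_k|\le C$ by \eqref{beam}. For $t\ge0$ one
has $|\psi_k|\le Ce^{\nu t}$ by \eqref{beam} and \eqref{late}. Thus the part of the
integral which contains $1-\theta$ is $O(E^{-N})$ for every $N$, uniformly in
$n$.

On the support of $\theta$ one has $|p|\ge E/2$, because $|Q_k|\le|p|^2$. Also
$|Q_k-|p|^2|\le2|p_\perp|^2$ on the line $y=\pi$. At a point of the support where
$|p_\perp|^2\le\eta|p|^2$ it follows that $||p|^2-E^2|\le4\eta(E^2+|p|^2)$. For
small $\eta$, \eqref{rates} then forces $|t|<1/2$. So on the part of the support
with $|t|\ge1/2$, \eqref{beam} gives $|\psi_k|\le Ce^{-c|p|}$, and this part is
also $O(E^{-N})$.

What is left is an integral over $|t|\le1$ with a smooth cutoff, in which
$\epsilon$ can be set to zero. By \eqref{beam} it is $O(E^{-N})$ unless
$|n_\perp|\le E^{-2/5}$. In that range the cutoff equals one on a fixed
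neighborhood of $t=0$. Put $n_\perp=v/\sqrt E$ and $x=e^{-t+i\pi}$. Equations
\eqref{wkb} and \eqref{expand} give
\[
e^{-iEt}\psi_{En}=(2Ex)^{-1/2}\,e^{-iE(t+e^{-t}+1)}
\exp\Big(\frac i2\sum_{j>\ell}v_j^2f_j(x)\Big)
\left[1+O\left(\frac{1+|v|^4}{E}\right)\right].
\]
Here ${\rm Im}f_j=\sigma_je^{-(1-\gamma_j)t}\ge c$. The last exponential and each
of its $t$ derivatives are thus bounded by $Ce^{-c|v|^2}$, and the error term
contributes $O(E^{-3/2}e^{-c|v|^2})$ to the integral. The phase $t+e^{-t}$ is
stationary only at $t=0$, where its second derivative is one. The stationary
phase formula gives
\[
|{\cal A}_{En}(E)|^2=\frac{\pi}{E^2}\,e^{-2\pi E}
\left[e^{-\sum_j\sigma_jv_j^2}+O\big(E^{-1/2}e^{-c|v|^2}\big)+O(E^{-N})\right].
\]
Let $\Omega_\ell$ be the area of the unit sphere in $\mathbb R^\ell$, with
$\Omega_1=2$. After integration over the direction of $n_\parallel$, the measure
$(n\cdot An)\,dn$ becomes $\Omega_\ell E^{-(d-\ell)/2}[1+O(|v|^2/E)]\,d^{d-\ell}v$.
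Hence
\begin{equation}
\label{up}
F(E)=\frac{\pi\,\Omega_\ell}{(2\pi)^d}\,E^{d-2}
\prod_{j>\ell}\sqrt{\frac{\pi}{\sigma_jE}}\;e^{-2\pi E}\left[1+O(E^{-1/2})\right].
\end{equation}

The de-excitation rate is found in the same way on the line $y=0$. There
$Q_k=|p|^2$, so $\theta$ is supported in $|t|<1/2$ for every $n$. The phase
$t+S_n(t)$ has second derivative $n\cdot An$ at its only stationary point $t=0$.
This gives $|{\cal A}_{En}(-E)|^2=\pi E^{-2}(n\cdot An)^{-1}[1+O(E^{-1/2})]$, and so
$F(-E)=\pi\Omega_d(2\pi)^{-d}E^{d-2}[1+O(E^{-1/2})]$.

Restoring $\kappa$, we arrive at the first result. {\it For any positive
expansion rates $H_j$, of which exactly $\ell$ equal the largest rate $\kappa$,
and for any $M^2>0$,}
\begin{equation}
\label{main}
\Gamma(E)=\frac{\Omega_\ell}{\Omega_d}\prod_{j>\ell}
\left[\frac{\pi(2H_j-\kappa)}{E\,\sin\big(\pi(2H_j-\kappa)/\kappa\big)}\right]^{1/2}
e^{-2\pi E/\kappa}\left[1+O(E^{-1/2})\right],\qquad T=\frac{\kappa}{2\pi}.
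\end{equation}
The limit is $E\to\infty$ at fixed $H_j$ and $M$. For $H_j=\kappa/2$ the
expression under the square root is $\kappa/E$.

For $\ell=d$ the prefactor is one, and the de Sitter result of
\cite{gibbons,apgs} is recovered. For $\ell<d$ the prefactor is proportional to
$E^{-(d-\ell)/2}$, because only momenta within an angle of order $E^{-1/2}$ of the
fastest directions contribute. A thermal state would have $\Gamma=e^{-E/T}$
exactly. The anisotropic vacuum is therefore not thermal at any temperature.

\section{Temporal Contribution with Vorticity}

Equation \eqref{main} might suggest that the hottest point of the horizon always
fixes the exponent. This fails when $A$ is not symmetric. Again set $\kappa=1$,
and assume that
\begin{equation}
\label{noturn}
e^{-2iy}Q_n(-iy)\notin(-\infty,0]\qquad\mbox{for }|n|=1,\quad0\le y\le\pi .
\end{equation}
This is an open condition on $A$. By \eqref{q} it holds near every symmetric
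matrix with $H_d>\kappa/2$. It also holds whenever $\|A-\kappa\|\le\kappa/5$. To
see this, write the left side as $n\cdot e^{i(A-1)y}e^{i(A-1)^Ty}n$ and expand in
$y$. The odd terms are imaginary, so the real part is at least
$2-\cosh(2\pi/5)>0$.

By compactness \eqref{noturn} extends to $0\le y\le Y$ for some
$Y\in(\pi,3\pi/2)$. Since $Q_k(t-iy)=|p|^2Q_{\hat p}(-iy)$, both \eqref{hyp} and
\eqref{wkb} hold in this whole sector for all $k$. Define
\[
I_k(y)={\rm Im}\,S_k(-iy)=\int_0^y{\rm Re}\,\omega_k(-is)\,ds .
\]
Let $y_*\in(0,Y]$ be the largest number such that $I_n(y)>0$ for all unit $n$ and
all $0<y<y_*$. By \eqref{shift}, ${\rm Im}\,S_k(t-iy)=|p|\,I_{\hat p}(y)$ is
positive throughout the strip $0<y<y_*$.

The width of this strip is bounded by the expansion rate, by an argument of the
kind used for the chaos bound \cite{mss}. Put $\kappa_*=\pi/y_*$. The variable
$\zeta=e^{-\kappa_*z}$ maps the strip onto the upper half plane. As a function of
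$\zeta$, $S_k$ has positive imaginary part there, and it is real and analytic on
$\zeta>0$. By the Nevanlinna representation \cite{donoghue}, any such function has
\[
\frac{dS_k}{d\zeta}=c_0+\int_{[0,\infty)}\frac{d\varrho(a)}{(\zeta+a)^2},
\]
with $c_0\ge0$ and a positive measure $\varrho$. On the real time axis
$|p|=\kappa_*\zeta\,dS_k/d\zeta$. Using \eqref{rates},
\[
\hat p\cdot\Sigma\hat p=\kappa_*\left[1+\zeta\,
\frac{d^2S_k/d\zeta^2}{dS_k/d\zeta}\right]\le\kappa_* .
\]
Equality at one time implies $\varrho=0$, and hence equality at all times. Taking
$k$ in the top eigenspace of $\Sigma$ gives $\kappa_*\ge1$. If $\kappa_*=1$, then
$p(t)$ stays in that eigenspace for every such $k$, so the eigenspace is
invariant under $A^T$ and under the vorticity. In all cases $y_*\le\pi<Y$. By
compactness there is then a direction $n_*$ with $I_{n_*}(y_*)=0$.

Now take $\lambda=1$ in \eqref{response}. For $0<y<y_*$, \eqref{wkb} gives
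$|\psi_n(t-iy)|\le Ce^{-c|p|}$ for $t\le0$, uniformly in $n$ and locally uniformly
in $y$. Together with \eqref{late} this allows the contour to be moved to any
such $y$. Thus $F(E)\le C_ye^{-2yE}$, and $1/T\ge2y_*$.

Suppose that $1/T>2y_*$, and choose $y_1<Y$ with $2y_*<2y_1<1/T$. Then
$\int e^{2yE}F(E)\,dE$ is finite for $0<y\le y_1$. For almost every $n$ the
inverse Fourier integral of ${\cal A}_n$ is therefore analytic in $0<y<y_1$. It
agrees with $u_n$ for small $y$, and hence throughout this strip. Plancherel's
theorem and the change of variables used for \eqref{response} give
\begin{equation}
\label{planch}
\int\frac{d^dk}{(2\pi)^d}\,|u_k(-iy)|^2=\int\frac{dE}{2\pi}\,e^{2yE}F(E)<\infty
\qquad(0<y<y_1).
\end{equation}
However, ${\rm Im}\,S_{n_*}(z)$ is a non-constant harmonic function which vanishes
at $z=-iy_*$. It takes negative values arbitrarily near this point. So there is a
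$y\in(0,y_1)$ and an open cone of momenta on which $I_k(y)<0$. By \eqref{wkb},
$|u_k(-iy)|$ grows exponentially with $|k|$ in this cone, which contradicts
\eqref{planch}. Hence $1/T=2y_*$.

The number $2y_*$ has a simple meaning. A light ray obeys
$dX/dz=\nabla_k\omega_k$. Between the times $iy$ and $-iy$ it is displaced by
$\Delta X=-2i\nabla_kI_k(y)$. The function $I_k(y_*)$ is non-negative and vanishes
at $k=n_*$, so this ray returns to the detector. No ray with real $k$ returns for
$0<y<y_*$, because $k\cdot\nabla_kI_k=I_k>0$ there.

This gives the second result. {\it If \eqref{noturn} holds, then}
\begin{equation}
\label{vort}
T=\frac1{|\Delta t|}\ge\frac{\kappa}{2\pi},
\end{equation}
{\it where $|\Delta t|$ is the smallest $2y>0$ for which a light ray with real
momentum $k$ leaves the detector at time $iy$ and returns at time $-iy$. The
inequality is strict unless the top eigenspace of $\Sigma$ is invariant under the
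vorticity.}

For $d=3$ with a single fastest axis, the inequality is thus strict whenever the
vorticity vector has a component transverse to that axis. As an example take
\[
A=\begin{pmatrix}H&2h&0\\0&H&0\\0&0&H\end{pmatrix},\qquad 0<h\le H/14 .
\]
Here $\kappa=H+h$ and $\|A-\kappa\|\le3h\le\kappa/5$. The fastest direction
$(1,1,0)$ is not an eigenvector of $A^T$. All eigenvalues of $A$ equal $H$, so
the pole solutions of Section III all give $H/2\pi$. The local temperatures from
\eqref{peel} lie between $(H-h)/2\pi$ and $(H+h)/2\pi$. The detector has
$T>(H+h)/2\pi$.

\section{Conclusion}

The temporal contribution, introduced in \cite{apgs} as a rule for crossing a
Killing horizon, has been derived from the exact field modes for a family of
horizons which in general are not Killing horizons. Without vorticity the total
imaginary shift is $2\pi/\kappa$, with $\kappa$ the largest surface gravity. This
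holds for any amount of anisotropy, because the inequality \eqref{J} prevents
turning points from producing a larger amplitude. The slower expansion rates
enter only through the prefactor in \eqref{main}.

With vorticity the shift is the duration of a closed complex light ray, and
generically it is shorter than $2\pi/\kappa$. The response then decays more slowly
than any average of the local Boltzmann factors $e^{-2\pi E/\kappa(n)}$, even if
each is multiplied by a power of $E$. In general, therefore, the temporal
contribution is not given by the surface gravity at any point of the horizon.

These results concern a free scalar field on the fixed backgrounds
\eqref{metric}, and $T$ describes the high energy tail of the response. For
vorticity outside the range \eqref{noturn}, turning points can enter the strip,
and the temperature has not been determined here.

\end{document}
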